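\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\E}{{\mathcal E}}

\begin{document}

\begin{center}
{\Large{\bf Tau functions and box removal\\[1mm]
in the Kerov-Kirillov-Reshetikhin bijection}}
\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small A}{\tiny BSTRACT:}
{\small
We give a short proof of the piecewise linear formula of Kuniba, Sakamoto
and Yamada for the Kerov-Kirillov-Reshetikhin bijection of type $A^{(1)}_n$.
The proof shows directly that a step of the bijection does not change the
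ultradiscrete tau function.
We then read the tau function as the minimum cost of a planar flow,
and deduce its equality with the corner transfer matrix of the box-ball
system and with the crystal energy.
Both arguments start from the definitions.
}
\end{quotation}

\section{Introduction}\label{sec:intro}

Rigged configurations were introduced by Kerov, Kirillov and Reshetikhin
(KKR) \cite{KKR,KR} as combinatorial labels of Bethe vectors.
The KKR bijection turns a rigged configuration into a highest path
$p_1\ot\cdots\ot p_L$ by removing its boxes in many small steps.
Paths are also the states of the box-ball system \cite{TS,HHIKTT,FOY},
whose time evolution becomes linear on rigged configurations \cite{KOSTY}.
A closed formula for the bijection therefore solves the initial value
problem of that system.

Such a formula was found by Kuniba, Sakamoto and Yamada \cite{KSY}.
Their ultradiscrete tau function is a maximum over the subsets $I$ of the
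set $S$ of strings of a rigged configuration,
\begin{equation*}
\tau_{k,d}=\max_{I\subseteq S}\bigl\{-c(\la_{[k]},I)-|I^{(d)}|\bigr\},
\end{equation*}
where $c$ is the charge (see Section \ref{sec:tau} for the notation).
Their main theorem \cite[Theorem 2.1]{KSY} says that the letter $d$ occurs
$\tau_{k,d}-\tau_{k-1,d}-\tau_{k,d-1}+\tau_{k-1,d-1}$ times in $p_k$.
They derive it from the identity $\tau=\rho=\E$ \cite[Theorem 6.12]{KSY},
in which $\rho$ counts the balls in a quadrant of the time evolution
pattern and $\E$ is an energy of affine crystals.

The proof in \cite{KSY} is indirect.
A bilinear equation for $\tau$ is obtained as a limit of one for the
KP hierarchy.
The linearization theorem \cite{KOSTY}, which rests on the invariance of
the bijection under the combinatorial $R$ \cite[Lemma 8.5]{KSS},
carries the problem to states with well separated solitons.
These are analysed by induction on the rank, using the vertex operator
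form of the bijection \cite{KOSTY,Sa}.
The later accounts \cite{IKT,Sa2} follow this route, and the recent
paper \cite{IMSS} quotes the case $n=1$ from \cite{KSY}.
For $n=1$ and boxes of capacity one an equivalent result was
rederived in \cite{MIT}.
We know of no other proof for general $n$.

In this paper we compare the tau function with the algorithm itself.
At the right end of the path, the maximum is attained at $I=S$
(Lemma \ref{le:full}).
One step of the algorithm leaves the tau functions of the
remaining part unchanged (Lemma \ref{le:step}).
The formula follows at once from these two facts.
The first is a sum of squares.
The second is checked one color at a time, by exchanging a single string.

For $\tau=\rho=\E$ we add one more observation: $\tau$ is, up to a sign
and an explicit term, the minimum cost of a flow in a planar network.
Its bilinear equation then expresses the fact that two paths must cross.
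The table compares the two proofs.
Only its first row is needed for the piecewise linear formula.

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{c|c|c}
 & in \cite{KSY} & in this paper\\
\hline
$\tau$ and the bijection & asymptotic states, vertex operators
 & exchange of one string\\
bilinear equation & limit of KP tau functions & two crossing paths\\
linear time evolution & quoted from \cite{KOSTY} & a consequence\\
energy & Yang-Baxter equation & a telescoping sum
\end{tabular}
\end{center}
\end{table}

Several ingredients have earlier sources.
The expression of the charge by column lengths goes back to \cite{KR}.
Switching a path between two flows is a standard device;
see \cite{Mu} for convex costs and \cite{DKK} for tropical Pl\"ucker
relations in planar networks.
Nakata treated the ultradiscrete Toda molecule by planar flows \cite{N1}
and the ultradiscrete KdV equation by maxima of quadratic
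functions \cite{N2}.
The link between $R$ and bilinear equations appears in \cite{HHIKTT,KOTY},
and the passage from $R$-invariance to linear time evolution
is that of \cite{KOSTY}.
As far as we know, the direct proof of Lemma \ref{le:step} and the
network of Section \ref{sec:bil} are new.

Section \ref{sec:tau} contains the definitions and the two theorems.
Section \ref{sec:step} proves the piecewise linear formula.
In Section \ref{sec:bil} we obtain the bilinear equation and
the combinatorial $R$.
In Section \ref{sec:ctm} we prove $\tau=\rho=\E$ and
treat non-highest states.

\section{Ultradiscrete tau function}\label{sec:tau}

\subsection{Notation}

Let $\la,\mu$ be finite multisets of positive integers.
We write $|\la|$ for the sum of the entries of $\la$, and
$N_j(\la)$ for the number of entries that are at least $j$. Put
\begin{equation*}
\min(\la,j)=\sum_k\min(\la_k,j)=\sum_{h=1}^jN_h(\la),\qquad
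\min(\la,\mu)=\sum_k\min(\la,\mu_k)=\sum_{j\ge1}N_j(\la)N_j(\mu).
\end{equation*}
Inclusions and differences respect multiplicities, and
$\la\sqcup l$ is $\la$ with one more entry $l$.
For a sequence $\la=(\la_1,\ldots,\la_L)$ we put
$\la_{[k]}=(\la_1,\ldots,\la_k)$.
The symbol $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one.

\subsection{Rigged configurations and the KKR algorithm}\label{subsec:kkr}

Fix $n\ge1$.
A {\em string} is a triple $(a,j,r)$ of integers with
color $1\le a\le n$, length $j\ge1$ and rigging $r$.
Let $S$ be a finite set of strings, in which a triple may be repeated.
We denote by $S^{(a)}$ the multiset of lengths of its strings of color $a$,
and by $r(S)$ the sum of its riggings.
Whenever $S$ is paired with a multiset $\la$, we set
$S^{(0)}=\la$ and $S^{(n+1)}=\emptyset$.
The vacancy numbers and the charge of the pair $(\la,S)$ are
\begin{align}
P^{(a)}_j(\la,S)&=\min(S^{(a-1)},j)-2\min(S^{(a)},j)+\min(S^{(a+1)},j),
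\label{eq:vac}\\
c(\la,S)&=\sum_{a=1}^n
\bigl\{\min(S^{(a)},S^{(a)})-\min(S^{(a-1)},S^{(a)})\bigr\}+r(S).
\label{eq:c}
\end{align}
Completing squares, we have
\begin{equation}\label{eq:sq}
c(\la,S)=\frac12\sum_{j\ge1}\sum_{a=1}^{n+1}
\bigl(N_j(S^{(a-1)})-N_j(S^{(a)})\bigr)^2-\frac12\min(\la,\la)+r(S).
\end{equation}

We call $(\la,S)$ {\em bounded} if $r\le P^{(a)}_j(\la,S)$ for all
$(a,j,r)\in S$.
A string for which equality holds is {\em singular}.
A {\em rigged configuration} is a bounded pair with nonnegative riggings.

Let $(\la,S)$ be bounded, with $\la=(\la_1,\ldots,\la_L)$ and $L\ge1$.
One {\em step} of the KKR algorithm \cite{KKR,KR}
(see also \cite[Appendix C]{KSY}) is the following.
\begin{enumerate}
\item Put $\ell_0=\la_L$. For $a=1,2,\ldots$, select a shortest singular
string $z_a$ of color $a$ among those of length at least $\ell_{a-1}$,
and call its length $\ell_a$.
Stop at the first $a=i\le n+1$ for which there is no such string.
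We call $i$ the {\em letter} of the step.
\item Lower $\la_L$ and the lengths of $z_1,\ldots,z_{i-1}$ by one.
Give each shortened string $\tilde z_a$ the rigging that makes it singular
for the new vacancy numbers.
Discard entries and strings of length zero.
\end{enumerate}
Denote the result by $(\tilde\la,\tilde S)$, and the vacancy numbers
before and after the step by $P^{(a)}_j$ and $\tilde P^{(a)}_j$.
With $\ell_a=\infty$ for $a\ge i$, they are related by
\begin{equation}\label{eq:dP}
\tilde P^{(a)}_j=P^{(a)}_j-\chi(\ell_{a-1}\le j<\ell_a)
+\chi(\ell_a\le j<\ell_{a+1}).
\end{equation}
No string of color $a$ with length in $[\ell_{a-1},\ell_a)$ is singular
in $(\la,S)$. Hence $(\tilde\la,\tilde S)$ is again bounded,
and the step can be repeated until $\la$ is empty.

Let $B_l=\{(x_1,\ldots,x_{n+1})\in\Z_{\ge0}^{n+1}\mid \sum_dx_d=l\}$.
Define $p_k=(x_1,\ldots,x_{n+1})\in B_{\la_k}$ by letting $x_d$ be the
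number of steps that lower the $k$th entry of $\la$ and have letter $d$.
We call $p=p_1\ot\cdots\ot p_L$ the {\em path} of $(\la,S)$.
On rigged configurations, $(\la,S)\mapsto p$ is the KKR bijection onto
the highest paths.

\subsection{Box-ball system and energy}\label{subsec:bbs}

For $x,y\in\Z^{n+1}$, with indices read modulo $n+1$, put
\begin{equation}\label{eq:Q}
Q_d(x\ot y)=\min_{1\le k\le n+1}
\Bigl\{\sum_{j=1}^{k-1}x_{d+j}+\sum_{j=k+1}^{n+1}y_{d+j}\Bigr\}.
\end{equation}
The combinatorial $R:B_l\ot B_m\to B_m\ot B_l$ is the map
$x\ot y\mapsto\tilde y\ot\tilde x$ given by \cite{HHIKTT,Y}
\begin{equation}\label{eq:R}
\tilde x_d-x_d=y_d-\tilde y_d=Q_d(x\ot y)-Q_{d-1}(x\ot y).
\end{equation}
We take this formula as the definition of $R$, and apply it to
arbitrary integer vectors.

Let $u_l=(l,0,\ldots,0)\in B_l$.
Carrying $u_l$ to the right by $R$ transforms $u_l\ot p$ into
$T_l(p)\ot v$ for some $v\in B_l$.
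This defines the time evolution $T_l$ of the box-ball system, and
$T_\infty$ means $T_l$ with $l$ sufficiently large.
Write $(x^t_{j,1},\ldots,x^t_{j,n+1})$ for the $j$th factor of
$T^t_\infty(p)$.
For $1\le d\le n+1$, the ultradiscrete corner transfer matrix and the
energy of \cite[Section 4]{KSY} are
\begin{align}
\rho_d(p_1\ot\cdots\ot p_k)&=\sum_{j=1}^k(x^0_{j,2}+\cdots+x^0_{j,d})
+\sum_{t\ge1}\sum_{j=1}^k(x^t_{j,2}+\cdots+x^t_{j,n+1}),\label{eq:rho}\\
\E_d(p_1\ot\cdots\ot p_k)&=\sum_{0\le j<m\le k}Q_d(p_j\ot p^{(j+1)}_m).
\label{eq:E}
\end{align}
Here $p_0=u_l$ with $l$ sufficiently large, and $p^{(j+1)}_m$ is what
$p_m$ becomes when it is carried to the left through
$p_{m-1},\ldots,p_{j+1}$ by $R$.

\subsection{The two theorems}

For any multiset $\xi$, any set of strings $S$ and $0\le d\le n+1$, define
\begin{equation}\label{eq:tau}
\tau_d(\xi;S)=-\min_{I\subseteq S}c_d(\xi,I),\qquad
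c_d(\xi,I)=c(\xi,I)+|I^{(d)}|.
\end{equation}
Since $I^{(0)}=\xi$, we have $\tau_0(\xi;S)=\tau_{n+1}(\xi;S)-|\xi|$.
Thus (\ref{eq:tau}) is the tau function of \cite[Section 2.4]{KSY}.
We abbreviate $\tau_{k,d}=\tau_d(\la_{[k]};S)$.

\begin{theorem}\label{th:main}
Let $(\la,S)$ be a rigged configuration, or any bounded pair, and let
$p_1\ot\cdots\ot p_L$ be its path.
Then the components of $p_k=(x_1,\ldots,x_{n+1})$ are
\begin{equation}\label{eq:main}
x_d=\tau_{k,d}-\tau_{k-1,d}-\tau_{k,d-1}+\tau_{k-1,d-1}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:three}
Let $(\la,S)$ be a rigged configuration, or any bounded pair such that
\begin{equation}\label{eq:zero}
\tau_{n+1}(\emptyset;S)=0.
\end{equation}
Then its path satisfies
\begin{equation*}
\tau_{k,d}=\rho_d(p_1\ot\cdots\ot p_k)=\E_d(p_1\ot\cdots\ot p_k)
\qquad(1\le k\le L,\ 1\le d\le n+1).
\end{equation*}
\end{theorem}

A rigged configuration does satisfy (\ref{eq:zero}), because
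(\ref{eq:sq}) gives $c(\emptyset,I)\ge r(I)\ge0$.
For rigged configurations the two statements are
Theorems 2.1 and 6.12 of \cite{KSY}.
They are proved in Sections \ref{subsec:pf1} and \ref{subsec:pf2}.

\section{Invariance under box removal}\label{sec:step}

\subsection{The right end of the path}

\begin{lemma}\label{le:full}
If $(\la,S)$ is bounded, then $\tau_d(\la;S)=-c(\la,S)-|S^{(d)}|$
for $0\le d\le n+1$.
\end{lemma}

\begin{proof}
Let $I\subseteq S$ and $U=S\setminus I$.
Put $u^{(a)}_j=N_j(U^{(a)})$, with $u^{(0)}_j=u^{(n+1)}_j=0$.
Expanding the quadratic form (\ref{eq:c}) around $S$, we get
\begin{equation*}
c_d(\la,I)-c_d(\la,S)=\sum_{(a,j,r)\in U}\bigl(P^{(a)}_j(\la,S)-r\bigr)
+\sum_{j\ge1}\Bigl\{\frac12\sum_{a=1}^{n+1}
\bigl(u^{(a-1)}_j-u^{(a)}_j\bigr)^2-u^{(d)}_j\Bigr\}.
\end{equation*}
The first sum is nonnegative by assumption.
So is the second, since
$\sum_a(u^{(a-1)}_j-u^{(a)}_j)^2\ge\sum_a|u^{(a-1)}_j-u^{(a)}_j|
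\ge2u^{(d)}_j$.
\end{proof}

\subsection{One step of the algorithm}

\begin{lemma}\label{le:step}
Let one step take the bounded pair $(\la,S)$ to $(\tilde\la,\tilde S)$.
Then
\begin{equation*}
\tau_d(\xi;S)=\tau_d(\xi;\tilde S)\qquad
\text{for all }\xi\subseteq\tilde\la\text{ and }0\le d\le n+1.
\end{equation*}
\end{lemma}

\begin{proof}
Pass from $S$ to $\tilde S$ by replacing $z_a$ with $\tilde z_a$ for
$a=1,\ldots,i-1$ in this order.
We show that no replacement changes $\tau_d(\xi;\,\cdot\,)$.
If $\ell_a=1$ we keep $\tilde z_a$ as the triple $(a,0,0)$,
which contributes neither to vacancy numbers nor to charges.

Fix $a$ and write $z=z_a$, $\tilde z=\tilde z_a$, $\ell=\ell_a$.
Let $Y$ be the set of all the other strings at the time of this replacement.
It agrees with $\tilde S$ in the colors below $a$ and with $S$ in the
colors above $a$.
We have to compare the minima of $c_d(\xi,\cdot)$ over the subsets of
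$Y\cup\{z\}$ and of $Y\cup\{\tilde z\}$.
The subsets of $Y$ occur in both, so it suffices to prove the following
for each $I\subseteq Y$.

\smallskip\noindent
$(*)$ {\em Either $c_d(\xi,I\cup\{z\})=c_d(\xi,I\cup\{\tilde z\})$,
or there is $I'\subseteq Y$ such that $c_d(\xi,I')$ is at most
each of these two numbers.}
\smallskip

For $j\ge0$ put $b(j)=P^{(a)}_j(\tilde\la,Y)-\min(2j,2\ell-1)$.
Since $\ell_{a-1}\le\ell\le\ell_{a+1}$, (\ref{eq:vac}) gives
$P^{(a)}_j(\tilde\la,Y)=\tilde P^{(a)}_j+2j$ for $j<\ell$, and
$P^{(a)}_j(\tilde\la,Y)=P^{(a)}_j+2\ell-1$ for $j\ge\ell$. Therefore
\begin{equation*}
b(j)=\tilde P^{(a)}_j\quad(j<\ell),\qquad
b(j)=P^{(a)}_j\quad(j\ge\ell).
\end{equation*}
In particular $z=(a,\ell,b(\ell))$ and $\tilde z=(a,\ell-1,b(\ell-1))$.
A string $(a,j,r)\in Y$ of this color belongs to both $S$ and $\tilde S$,
so it satisfies $r\le b(j)$.

By (\ref{eq:c}), adding a string $(a,j,r)$ to $I$ raises $c_d(\xi,I)$ by
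$r+j+\delta_{ad}\,j-P^{(a)}_j(\xi,I)$.
Let $M(j)$ be this amount for $r=b(j)$.
Then $z$ and $\tilde z$ raise it by $M(\ell)$ and $M(\ell-1)$, and a string
of color $a$ and length $j$ in $U=Y\setminus I$ raises it by at most $M(j)$.
With $U^{(0)}=\tilde\la\setminus\xi$ we have
\begin{equation*}
M(j)=P^{(a)}_j(\tilde\la\setminus\xi,U)+\delta_{ad}\,j+j-\min(2j,2\ell-1).
\end{equation*}
Hence $M(0)=0$, and for $j\ge1$
\begin{equation*}
\begin{split}
&M(j)-M(j-1)=g_j+{\rm sgn}(j-\ell),\\
&g_j=\delta_{ad}+N_j(U^{(a-1)})-2N_j(U^{(a)})+N_j(U^{(a+1)}),
\end{split}
\end{equation*}
where ${\rm sgn}(0)=0$.
Observe that $g_{j+1}\le g_j$ unless $j$ is an entry of $U^{(a)}$.

\smallskip\noindent
{\it Case 1:} $g_\ell=0$.
Then $M(\ell)=M(\ell-1)$, which is the first alternative in $(*)$.

\noindent
{\it Case 2:} $g_\ell>0$.
Let $h$ be the largest entry of $U^{(a)}$ below $\ell$, or $h=0$ if there
is none. For $h<j\le\ell$ we have $g_j\ge g_\ell\ge1$.
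Thus $M(h)\le M(\ell-1)<M(\ell)$.

\noindent
{\it Case 3:} $g_\ell<0$.
Then $N_\ell(U^{(a)})>0$. Let $h$ be the smallest entry of $U^{(a)}$
with $h\ge\ell$. For $\ell\le j\le h$ we have $g_j\le g_\ell\le-1$.
Thus $M(h)\le M(\ell)<M(\ell-1)$.

\smallskip
In Cases 2 and 3, form $I'$ by adding to $I$ a string of $U$ with color $a$
and length $h$, or put $I'=I$ if $h=0$.
Then $c_d(\xi,I')\le c_d(\xi,I)+M(h)$, and the second alternative holds.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{subsec:pf1}

Let $(\la_{[k]},S_k)$ be the pair reached when the entries
$\la_L,\ldots,\la_{k+1}$ have been used up.
Lemma \ref{le:step}, applied to each step with $\xi=\la_{[k]}$,
and Lemma \ref{le:full} give
\begin{equation}\label{eq:val}
\tau_{k,d}=\tau_d(\la_{[k]};S_k)=-c(\la_{[k]},S_k)-|S_k^{(d)}|.
\end{equation}
Hence $\tau_{k,d}-\tau_{k,d-1}=|S_k^{(d-1)}|-|S_k^{(d)}|$.
A step with letter $i$ lowers $|S^{(a)}|$ by one for $0\le a<i$ and by
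zero otherwise, so it lowers $|S^{(d-1)}|-|S^{(d)}|$ by $\delta_{di}$.
The right hand side of (\ref{eq:main}) therefore counts the steps with
letter $d$ between $S_k$ and $S_{k-1}$. This number is $x_d$.
\hfill$\square$

\begin{example}
Take $n=3$, $\la=(1^{14})$ and, as in \cite[Example 2.4]{KSY},
\begin{equation*}
S=\{(1,4,0),\,(1,3,2),\,(1,2,3),\,(2,3,1),\,(2,1,0),\,(3,1,0)\}.
\end{equation*}
The first step replaces $(1,3,2)$ and $(2,3,1)$ by $(1,2,4)$ and $(2,2,1)$.
Its letter is $3$, and the charge changes from $-19$ to $-16$.
By (\ref{eq:val}),
\begin{equation*}
(\tau_{14,d})_{d=0}^4=(5,10,15,18,19),\qquad
(\tau_{13,d})_{d=0}^4=(3,8,13,15,16),
\end{equation*}
in agreement with the table there.
Formula (\ref{eq:main}) returns $p_{14}=(0,0,1,0)$.
\end{example}

\section{Bilinear relation and combinatorial $R$}\label{sec:bil}

In this section $S$ and $\xi$ are arbitrary; boundedness plays no role.
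For positive integers $l,m$ we write
$\tau_d$, $\tau^l_d$, $\tau^m_d$, $\tau^{lm}_d$ for the values of
$\tau_d(\,\cdot\,;S)$ at
$\xi$, $\xi\sqcup l$, $\xi\sqcup m$, $\xi\sqcup l\sqcup m$.

\subsection{Flows in a planar network}

\begin{proposition}\label{pr:bil}
For $l>m$ and $1\le d\le n+1$,
\begin{equation}\label{eq:bil}
\tau^l_d+\tau^m_{d-1}=
\max\bigl(\tau^m_d+\tau^l_{d-1},\ \tau^{lm}_d+\tau_{d-1}-m\bigr).
\end{equation}
\end{proposition}

For large $l$ this is the equation of \cite[Proposition 5.1]{KSY},
after the shift of riggings in (\ref{eq:shift}) below.

\begin{proof}
Choose $J$ larger than $l$, the entries of $\xi$ and the lengths in $S$.
Place vertices $(a,j)$ with $1\le a\le n+1$ and $1\le j\le J$ like the
entries of a matrix, and one more vertex $o$ to their left.
Draw a horizontal edge $(a,j)\to(a,j-1)$ from every $(a,j)$, where
$(a,0)$ means $o$.
Draw a vertical edge $(a,j)\to(a+1,j)$ for every string $(a,j,r)\in S$.
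This graph is planar.

A {\em flow} assigns any integer $w$ to a horizontal edge, at the cost
$w(w-1)/2$, and $0$ or $1$ to a vertical edge, at the cost $0$ or $r$.
The {\em supply} at a vertex is its outflow minus its inflow.
To $(\xi,d)$ we attach the following supplies: one unit at $(1,j)$ for
each entry $j$ of $\xi$, and one unit at $(a,J)$ for each $a>d$.
The vertex $o$ absorbs the total, and all other supplies are zero.

A flow with these supplies is determined by the set $I\subseteq S$ of
vertical edges that it uses, and $I$ is arbitrary.
Indeed, summing the supplies over $(a,j),\ldots,(a,J)$ shows that the
edge $(a,j)\to(a,j-1)$ carries
\begin{equation*}
N_j(I^{(a-1)})-N_j(I^{(a)})+\chi(a>d),\qquad I^{(0)}=\xi.
\end{equation*}
By (\ref{eq:sq}), the cost of this flow is $c_d(\xi,I)+\omega(\xi)$, where
\begin{equation*}
\omega(\xi)=\tfrac12\bigl(\min(\xi,\xi)-|\xi|\bigr)
=\sum_{h<k}\min(\xi_h,\xi_k).
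\end{equation*}
So the minimum cost is $\omega(\xi)-\tau_d(\xi;S)$.
This holds for $d=0$ as well.

Put $\alpha=(1,m)$, $\beta=(1,l)$ and $\gamma=(d,J)$.
The vertices $o,\alpha,\beta,\gamma$ lie in this cyclic order on the
boundary of a disc containing the graph.
An extra unit of supply at $\alpha$, $\beta$ or $\gamma$ adds $m$ to $\xi$,
adds $l$ to $\xi$, or replaces $d$ by $d-1$, respectively.
For $W\subseteq\{\alpha,\beta,\gamma\}$ let $F(W)$ be the minimum cost with
an extra unit at each vertex of $W$, and set
\begin{equation*}
\Pi_v=F(\{v\})+F(\{\alpha,\beta,\gamma\}\setminus\{v\}).
\end{equation*}
Since $\omega(\xi)+\omega(\xi\sqcup l\sqcup m)
=\omega(\xi\sqcup l)+\omega(\xi\sqcup m)+m$,
the equation (\ref{eq:bil}) says that
$\Pi_\beta=\min(\Pi_\alpha,\Pi_\gamma)$.

Let $\{v,v',v''\}=\{\alpha,\beta,\gamma\}$, and take optimal flows $f$ for
$\{v',v''\}$ and $f'$ for $\{v\}$.
Form a directed graph $G$ by replacing each edge $e$ with $|f(e)-f'(e)|$
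parallel arcs, directed along $e$ if $f(e)>f'(e)$ and against $e$ otherwise.
In $G$, outdegree minus indegree is $1$ at $v'$ and $v''$,
$-1$ at $v$ and $o$, and $0$ elsewhere.
Hence $G$ contains two directed paths that start at $v'$ and $v''$ and end,
in some order, at $v$ and $o$.

Suppose that $G$ contains a directed path from $v'$ to $v$, which we may
take to be simple.
On each of its edges, lower the larger of $f(e),f'(e)$ by one and raise the
smaller by one.
The new values lie between the old ones and have the same sum.
They are therefore allowed, and by convexity the total cost does not increase.
The new flows have their extra units at $\{v,v''\}$ and at $\{v'\}$.
Thus $\Pi_{v'}\le\Pi_v$.

For $v=\beta$, one of $\alpha,\gamma$ is joined to $\beta$ by a directed path,
so $\min(\Pi_\alpha,\Pi_\gamma)\le\Pi_\beta$.
For $v\in\{\alpha,\gamma\}$ there is always a directed path from $\beta$ to $v$.
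In fact, if the path from $\beta$ ends at $o$, then the other one joins
$\alpha$ and $\gamma$ and ends at $v$.
By planarity the two paths share a vertex, where we can change from
the first to the second.
Hence $\Pi_\beta\le\Pi_\alpha$ and $\Pi_\beta\le\Pi_\gamma$.
\end{proof}

\subsection{Combinatorial $R$}

Define $X(\xi,l)\in\Z^{n+1}$ by
\begin{equation*}
X(\xi,l)_d=\tau^l_d-\tau_d-\tau^l_{d-1}+\tau_{d-1}\qquad(1\le d\le n+1).
\end{equation*}
Its components add up to $l$.

\begin{proposition}\label{pr:R}
For any $l,m\ge1$, put $x=X(\xi,l)$ and $y=X(\xi\sqcup l,m)$. Then
\begin{align}
Q_d(x\ot y)&=\tau^{lm}_d-\tau^l_d-\tau^m_d+\tau_d\qquad(0\le d\le n+1),
\label{eq:QD}\\
R(x\ot y)&=X(\xi,m)\ot X(\xi\sqcup m,l).\label{eq:swap}
\end{align}
\end{proposition}

\begin{proof}
Let $D_d$ be the right hand side of (\ref{eq:QD}).
Since $D_0=D_{n+1}$, we may read its index modulo $n+1$.
Put $\tilde y=X(\xi,m)$ and $\tilde x=X(\xi\sqcup m,l)$.
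By definition $\tilde x_d-x_d=y_d-\tilde y_d=D_d-D_{d-1}$.
In view of (\ref{eq:R}), it remains to prove $D_d=Q_d(x\ot y)$.

If $l>m$, subtracting the left hand side of (\ref{eq:bil}) from the right
hand side gives $\tilde y_d=\min(x_d,m-D_d)$.
If $l<m$, exchanging the roles of $l$ and $m$ gives
$x_d=\min(\tilde y_d,l-D_d)$.
Substituting $\tilde y_d=y_d+D_{d-1}-D_d$, we obtain
\begin{align*}
D_{d-1}&=\min(m-y_d,\ D_d+x_d-y_d)\qquad\ \ \,(l>m),\\
D_d&=\min(l-x_d,\ D_{d-1}+y_d-x_d)\qquad(l<m).
\end{align*}
Iterate the relevant recursion $n+1$ times, using $\sum_dx_d=l$ and
$\sum_dy_d=m$.
The terms free of $D$ are exactly those of (\ref{eq:Q}), and in both cases
\begin{equation*}
D_d=\min\bigl(Q_d(x\ot y),\ D_d+|l-m|\bigr).
\end{equation*}
This proves (\ref{eq:QD}) for $l\ne m$.

Both sides of (\ref{eq:QD}) are continuous and homogeneous of degree one in
$l$, $m$, the entries of $\xi$, the lengths and the riggings,
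regarded as real variables.
If $l=m$, multiply all these data by a positive integer $K$ and replace
$Kl$ by $Kl+1$. Apply the case already proved, divide by $K$,
and let $K\to\infty$.
\end{proof}

\section{Corner transfer matrix and energy}\label{sec:ctm}

\subsection{Time evolution}

For any $S$ and any sequence $\la$ put
\begin{equation*}
\Phi(\la;S)=X(\la_{[0]},\la_1)\ot X(\la_{[1]},\la_2)\ot\cdots\ot
X(\la_{[L-1]},\la_L).
\end{equation*}
By Theorem \ref{th:main}, this is the path of $(\la,S)$ when that pair is
bounded.
By (\ref{eq:swap}), exchanging two adjacent entries of $\la$ applies $R$ to
the corresponding factors.

Let $S[l]$ be obtained from $S$ by replacing each string $(1,j,r)$ with
$(1,j,r+\min(l,j))$. From (\ref{eq:c}) we read off
\begin{equation}\label{eq:shift}
\tau_d(\xi\sqcup l;S[l])=\tau_d(\xi;S)\qquad(1\le d\le n+1).
\end{equation}

\begin{lemma}\label{le:time}
Assume (\ref{eq:zero}), and let $1\le d\le n+1$ and $1\le m\le l$. Then
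\begin{gather}
\tau_d(\emptyset;S)=\tau_d(\emptyset;S[l])=\tau_d((m);S[l])=0,
\label{eq:van}\\
\Phi((l,\la_1,\ldots,\la_L);S[l])=u_l\ot\Phi(\la;S),\label{eq:ul}\\
T_l(\Phi(\la;S))=\Phi(\la;S[l]).\label{eq:lin}
\end{gather}
In particular $S[l]$ also satisfies (\ref{eq:zero}).
\end{lemma}

\begin{proof}
The choice $I=\emptyset$ shows $\tau_d\ge0$.
Moreover $\tau_d\le\tau_{n+1}$, and $\tau_d(\xi;\,\cdot\,)$ does not decrease
when an entry of $\xi$ is added or enlarged.
So (\ref{eq:van}) follows from
\begin{equation*}
0\le\tau_d(\emptyset;S[l])\le\tau_d((m);S[l])\le\tau_d((l);S[l])
=\tau_d(\emptyset;S)\le\tau_{n+1}(\emptyset;S)=0.
\end{equation*}
It gives $\tau_0(\emptyset;S[l])=0$ and $\tau_0((l);S[l])=-l$, so the first
factor on the left of (\ref{eq:ul}) is $u_l$.
The other factors are those of $\Phi(\la;S)$ by (\ref{eq:shift});
the shift of $\tau_0$ by $-l$ cancels in the differences.
Moving the entry $l$ to the right end of the sequence in (\ref{eq:ul})
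gives (\ref{eq:lin}).
\end{proof}

\subsection{Proof of Theorem \ref{th:three}}\label{subsec:pf2}

We have $p=\Phi(\la;S)$.
Fix any $l$ that is at least as large as all entries of $\la$ and all
lengths in $S$.

\smallskip\noindent
{\it The equality $\tau=\rho$.}
Let $S^t$ be the result of applying $S\mapsto S[l]$ exactly $t$ times.
It does not depend on $l$, and Lemma \ref{le:time} gives
$T^t_\infty(p)=\Phi(\la;S^t)$.
Write $\tau^{t}_{k,d}=\tau_d(\la_{[k]};S^t)$.
Summing the components of the first $k$ factors and using
$\tau^t_{0,d}=0$, we find
\begin{equation*}
\tau^t_{k,d}-\tau^t_{k,1}=\sum_{j=1}^k(x^t_{j,2}+\cdots+x^t_{j,d}).
\end{equation*}
The passage from $S^t$ to $S^{t+1}$ raises the charge of a subset $I$ by
$|I^{(1)}|$, so $\tau^t_{k,1}=\tau^{t+1}_{k,n+1}$.
Finally $\tau^t_{k,n+1}=0$ for large $t$.
Indeed, the charge of a subset containing a string of color $1$ tends to
infinity with $t$, and any other subset has charge $c(\emptyset,I)\ge0$ by
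(\ref{eq:zero}). Therefore
\begin{equation*}
\tau_{k,d}=(\tau^0_{k,d}-\tau^0_{k,1})
+\sum_{t\ge1}(\tau^t_{k,n+1}-\tau^t_{k,1})=\rho_d(p_1\ot\cdots\ot p_k).
\end{equation*}

\smallskip\noindent
{\it The equality $\tau=\E$.}
Put $\la_0=l$ and $\xi_j=(\la_0,\ldots,\la_{j-1})$, so that $\xi_0=\emptyset$,
and form $X$ with the strings $S[l]$.
By (\ref{eq:ul}) we have $p_j=X(\xi_j,\la_j)$ for $0\le j\le L$.
By (\ref{eq:swap}) we have $p^{(j+1)}_m=X(\xi_{j+1},\la_m)$ for $j<m$.
For fixed $m$, (\ref{eq:QD}) now reads
\begin{equation*}
Q_d(p_j\ot p^{(j+1)}_m)=G_{j+1}-G_j,\qquad
G_j=\tau_d(\xi_j\sqcup\la_m;S[l])-\tau_d(\xi_j;S[l]).
\end{equation*}
Here $G_0=0$ by (\ref{eq:van}), and $G_m=\tau_{m,d}-\tau_{m-1,d}$ by
(\ref{eq:shift}).
Summing over $0\le j<m$ and then over $1\le m\le k$, we obtain
$\E_d(p_1\ot\cdots\ot p_k)=\tau_{k,d}-\tau_{0,d}=\tau_{k,d}$.
\hfill$\square$

\subsection{Non-highest states}\label{subsec:nh}

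In \cite[Section 7.1]{KSY} an unrestricted rigged configuration $(\la,S)$
is attached to an arbitrary $p\in B_{\la_1}\ot\cdots\ot B_{\la_L}$ as follows.
One takes a highest path $p_{\rm vac}$ whose rigged configuration
$((1^{L_0}),V)$ has only strings of length $1$ and rigging $0$, and whose
vacancy numbers $P^{(a)}_j=M_a$ $(j\ge1)$ are so large that
$p_{\rm vac}\ot p$ is highest.
Let $\hat S$ be the set of strings that the KKR bijection assigns to
$p_{\rm vac}\ot p$.
Then $S$ is $\hat S\setminus V$ with the riggings of color $a$ lowered by $M_a$.

Our theorems apply to this pair.
The first $|\la|$ steps take $\hat S$ to $V$, and by (\ref{eq:dP}) each of
them changes a vacancy number by at most one.
For $M_a>|\la|$ the vacancy numbers thus stay positive, so no string of
rigging zero is selected or created.
Hence $V$ is a part of $\hat S$ which these steps never touch.
Together with $(1^{L_0})$ it contributes exactly $M_a$ to every vacancy
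number of color $a$.
It follows that $(\la,S)$ is bounded, undergoes the same steps, has the path
$p$, and ends at $(\emptyset,\emptyset)$.
Lemma \ref{le:step} with $\xi=\emptyset$ then gives (\ref{eq:zero}).
Theorems \ref{th:main} and \ref{th:three} therefore contain
\cite[Theorem 7.4 and Corollary 7.5]{KSY}, and (\ref{eq:lin}) is the
solution of the initial value problem \cite[Theorem 7.6]{KSY}.

\section{Summary}

The piecewise linear formula for the KKR bijection (Theorem \ref{th:main})
follows from Lemmas \ref{le:full} and \ref{le:step} alone.
The identity $\tau=\rho=\E$ (Theorem \ref{th:three}) needs in addition the
planar argument of Proposition \ref{pr:bil}.
Both theorems hold for every rank, for arbitrary capacities $\la_k$, and for
non-highest states.

Three known results about tensor products of the crystals $B_l$ were not
assumed, and come out along the way.
The invariance of the bijection under $R$ \cite{KSS} is
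Theorem \ref{th:main} combined with (\ref{eq:swap}).
The linearization of the box-ball system \cite{KOSTY} is (\ref{eq:lin}).
The relation $\E_{n+1}(p)=-c(\la,S)$ between energy and charge
\cite{KR,KSS} is Theorem \ref{th:three} combined with Lemma \ref{le:full}.

\end{document}
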